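# A short proof of transversal local rigidity for Diophantine ℝ²-actions on two-step nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Damjanović's transversal local rigidity theorem for Diophantine ℝ²-actions on two-step nilmanifolds. It uses Fourier series on tori, one Newton iteration, and the theorems of Tietze and Brouwer. The perturbation need only be continuous in the parameter.

The original statement needs a correction: it is false already on five-dimensional Heisenberg nilmanifolds. We prove it under a linear-algebra condition that is weaker than what the original proof tacitly uses, and that is necessary for generic frequencies. We also prove it with no extra condition once the reference family is enlarged to all homogeneous actions.

## 1. Introduction

### 1.1 Setting

Let $N$ be a simply connected two-step nilpotent Lie group with Lie algebra $\mathfrak n$, and put $\mathfrak z=[\mathfrak n,\mathfrak n]$. Let $\Gamma$ be a lattice and $M=\Gamma\backslash N$. Fix a basis $Y_1,\dots,Y_q,Z_1,\dots,Z_p$ of $\mathfrak n$ in $\log\Gamma$ such that the $Z_j$ span $\mathfrak z$. Write $Y(a)=\sum a_iY_i$ and $Z(b)=\sum b_jZ_j$.

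Left-invariant vector fields descend to $M$ and frame it. So a vector field is a map $M\to\mathfrak n$, and $\mathfrak n$ is the space of *constant* fields.

An *action* is a pair $A=(A_1,A_2)$ of commuting $C^\infty$ vector fields. It is *homogeneous* if both are constant. A coordinate change $T\in GL_2(\mathbb R)$ sends the row $A$ to $AT$. Put
$$\rho_{a,b}=(Y(a),Z(b)),\qquad \rho=\rho_{\alpha,\beta}=(X_1,X_2).$$
Throughout, $\alpha\in\mathbb R^q$ and $\beta\in\mathbb R^p$ are Diophantine. That is, for some $\kappa,\gamma>0$ we have $|m\cdot\alpha|\ge\kappa|m|^{-\gamma}$ for all nonzero integer vectors $m$, and likewise for $\beta$.

**Definition.** Let $(\rho_\lambda)$ be a family of actions, indexed by a subset of a Euclidean space, with $\rho_{\lambda_0}=\rho$. We call $\rho$ *transversally locally rigid* with respect to it if there is an integer $l$ such that, for every $\eta>0$, some $\varepsilon>0$ has the following property.

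> Let $(A_\lambda)_{|\lambda-\lambda_0|\le\eta}$ be a family of actions, continuous in $\lambda$ for the $C^0$ norm, with $\|A_\lambda-\rho_\lambda\|_{C^l}\le\varepsilon$. Then $h^*A_\lambda=\rho T$ for some $\lambda$, some $T\in GL_2(\mathbb R)$ with $|T-I|\le\eta$, and some $C^\infty$ diffeomorphism $h$.

In [D1] the perturbation must also be $C^1$-small in $\lambda$, so the property above implies the one considered there.

### 1.2 Previous results

Theorem 4.1 of Damjanović [D1] states that $\rho$ is always transversally locally rigid with respect to $(\rho_{a,b})$. (All references to [D1] are to the arXiv version.)

Its proof uses the global hypoellipticity theorem of Cygan and Richardson, Kirillov theory, and estimates of Corwin and Greenleaf to invert two coboundary operators. It then applies the implicit function theorem for families of actions from [D2], which develops a KAM scheme of Damjanović and Katok [DK]. Damjanović and Tanis [DT] later treated $\mathbb Z^2$-actions on Heisenberg nilmanifolds by the same method. I know of no other proof.

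**The statement in [D1] is false in that generality.** In [D1, §4.5], the first cohomology of $\rho$ with coefficients in $\mathfrak n$ is found to have dimension $p+q+1$. But the cocycles form the space $\mathfrak n\times\ker\operatorname{ad}X_1$, and the coboundaries form $[X_1,\mathfrak n]\times\{0\}$. So the dimension is
$$2(p+q)-2\operatorname{rank}\operatorname{ad}X_1 .$$
The rank is at most $\min(p,q-1)$. Hence the count in [D1], on which its proof depends, is correct exactly when
$$\operatorname{rank}\operatorname{ad}X_1=p=q-1. \tag{1}$$
Section 7 shows that the conclusion itself can fail.

### 1.3 Results

Condition (1) implies both of the following conditions:
$$\text{(H1)}\quad \ker\operatorname{ad}X_1=\mathbb RX_1\oplus\mathfrak z,\qquad\qquad \text{(H2)}\quad [X_1,\mathfrak n]+\mathbb RX_2=\mathfrak z .$$

**Theorem A.** *If (H1) and (H2) hold, then $\rho$ is transversally locally rigid with respect to $(\rho_{a,b})$.*

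This covers every case in which the argument of [D1] applies, such as the three-dimensional Heisenberg group. It also covers others, such as the free two-step group on three generators when $X_2\notin[X_1,\mathfrak n]$.

Call $\alpha$ *regular* if it maximizes the rank of $\operatorname{ad}Y(a)$ over $a\in\mathbb R^q$. Non-regular vectors form a proper algebraic subset. For Heisenberg groups and free two-step groups, every nonzero vector is regular.

**Theorem B.** *Suppose that (H2) fails, or that $\alpha$ is regular and (H1) fails. Then the conclusion of Theorem A is false, even for perturbations that are homogeneous and $C^\infty$-small in the parameter.*

So for regular $\alpha$, Theorem A proves the original statement whenever it is true. To keep exactly the hypotheses of [D1], one must enlarge the family. Let
$$V=\{(B_1,B_2)\in\mathfrak n^2:[B_1,B_2]=0\}$$
be the family of all homogeneous actions. It is an algebraic set. If $\alpha$ is regular, then near $\rho$ it is a vector bundle over an open subset of $\mathfrak n$, hence a smooth family.

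**Theorem C.** *For every $M$ and all Diophantine $\alpha,\beta$, the action $\rho$ is transversally locally rigid with respect to $V$, and one can take $T=I$.*

One case is left undecided for the smaller family $(\rho_{a,b})$: non-regular $\alpha$ for which (H2) holds. There (1) fails, so the argument of [D1] does not apply either. Theorem C does apply.

### 1.4 What is simpler

Sections 2–6 contain the whole proof of Theorem A. No representation theory of $N$, hypoellipticity theorem, KAM theorem or implicit function theorem is quoted. There are three simplifications.

1. A single identity, proved by Fourier series on two tori, replaces the cohomological analysis.
2. The iteration is run on one action at a time, with no parameter adjustments and no derivatives in the parameter. Tietze's theorem turns it into a continuous obstruction map, and Brouwer's theorem is applied once at the end.
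3. Coordinate changes are treated as extra parameters of the perturbed family. So the target $\rho$ never moves, and no estimates uniform in the target are needed.

Several ideas are borrowed. Inverting $X_1$ on the base torus and $X_2$ on the remaining modes comes from [D1]. Using commutativity to solve the linearized equation up to a quadratic error goes back to Moser [M]. Our use of Tietze's theorem is a continuous analogue of the use of Whitney extension in KAM theory [Pö]. Brouwer degree has been used to select parameters in Hamiltonian KAM theory, for example in [XL, DLZ].

## 2. Notation and calculus

Make the chosen basis of $\mathfrak n$ orthonormal. For a map $w$ from $M$ to $\mathfrak n$ or $\mathfrak n^2$, let $\|w\|_r$ be the largest sup norm of its derivatives of order at most $r$ along basis fields.

Let $\bar w$ be the mean of $w$ for the invariant probability measure, and put $w^\circ=w-\bar w$. For constant $c$ we have $\|w^\circ\|_r\le2\|w-c\|_r$. Since constant fields preserve the measure, $\overline{[c,w]}=[c,\bar w]$.

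Constants $C$ may depend on $M$, the basis, $\rho$, the orders of the norms involved, and the integer $k$ of §4. They never depend on $\delta$ or $t$.

We use two standard facts about $C^r$ norms on a compact manifold [H, Appendix A]. For $0\le j\le r$,
$$\|w\|_j\le C\|w\|_0^{1-j/r}\|w\|_r^{j/r}. \tag{2}$$
Also, there are linear smoothing operators $S_t$, $t\ge1$, with
$$\|S_tw\|_r\le Ct^{r-j}\|w\|_j,\qquad \|w-S_tw\|_j\le Ct^{j-r}\|w\|_r . \tag{3}$$

Let $\varphi_u^\tau$ be the flow of a vector field $u$, and let $\varphi_u=\varphi_u^1$. If $\|u\|_1\le1$ and $0\le\tau\le1$, then
$$\|(\varphi_u^\tau)^*w\|_r\le C\big(\|w\|_r+\|u\|_{r+1}\|w\|_0\big). \tag{4}$$
Indeed, $w_\tau=(\varphi_u^\tau)^*w$ solves $\partial_\tau w_\tau=[u,w_\tau]$. If $D$ is a derivative of order at most $r$, the Leibniz rule and (2) give
$$|(\partial_\tau-u)Dw_\tau|\le C\sum_{j=0}^r\|u\|_{j+1}\|w_\tau\|_{r-j}\le C\big(\|w_\tau\|_r+\|u\|_{r+1}\|w_\tau\|_0\big).$$
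Integrate along flow lines and apply Gronwall's lemma, first for $r=0$ and then for general $r$.

## 3. The linear equation

Write $L_iw=[X_i,w]$. Viewing $w$ as a map to $\mathfrak n$, we have $L_1=X_1+\operatorname{ad}X_1$ and $L_2=X_2$.

**Lemma 1.** *There are an integer $\sigma\ge1$ and linear operators $G_1,G_2$ on smooth vector fields, which vanish on constants and commute with $L_1$ and $L_2$, such that*
$$L_1G_1w+L_2G_2w=w^\circ,\qquad \|G_iw\|_r\le C\|w\|_{r+\sigma}\quad(r\ge0).$$

*Proof.* The group $\mathbb T=\exp\mathfrak z/(\Gamma\cap\exp\mathfrak z)$ is a torus acting on $M$, and $M/\mathbb T$ is also a torus [CG, Chapter 5].

Because the basis lies in $\log\Gamma$, characters of these tori are labelled injectively by integer vectors $m$. A character $\chi$ of $\mathbb T$ satisfies $\chi(\exp Z(b))=e^{2\pi i\,m\cdot b}$. A character $\theta$ of $M/\mathbb T$ satisfies $Y(a)\theta=2\pi i(m\cdot a)\theta$.

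Expand $w$ along the $\mathbb T$-orbits, and then expand its $\mathbb T$-invariant part on $M/\mathbb T$. This gives
$$w=\bar w+\sum_{\theta\ne1}w_\theta+\sum_{\chi\ne1}w_\chi, \tag{5}$$
where
$$w_\theta=\theta\int_Mw\,\theta^{-1},\qquad w_\chi(x)=\int_{\mathbb T}w(xz)\chi(z)^{-1}\,dz .$$
Since $\mathfrak z$ is central, derivatives along constant fields commute with $w\mapsto w_\chi$. Integration by parts therefore bounds both $\|w_\chi\|_r$ and $\|w_\theta\|_r$ by $C|m|^{-\sigma}\|w\|_{r+\sigma}$.

On $w_\chi$, the operator $L_2$ is multiplication by $\omega_\chi=2\pi i\,m\cdot\beta$. On $w_\theta$, the operator $L_1$ equals $\omega_\theta+\operatorname{ad}X_1$, where $\omega_\theta=2\pi i\,m\cdot\alpha$. Since $(\operatorname{ad}X_1)^2=0$, the required identity holds with
$$G_1w=\sum_{\theta\ne1}\big(\omega_\theta^{-1}-\omega_\theta^{-2}\operatorname{ad}X_1\big)w_\theta,\qquad G_2w=\sum_{\chi\ne1}\omega_\chi^{-1}w_\chi .$$
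The multipliers are $O(|m|^{2\gamma})$, so any integer $\sigma>2\gamma+p+q$ gives convergence and the estimate. The sums are real, because conjugate characters give conjugate terms. Finally, $L_1$ and $L_2$ commute with $\operatorname{ad}X_1$ and with each projection in (5), hence with $G_1$ and $G_2$. ∎

## 4. One Newton step

Fix an integer $k\ge2$. Theorem A uses only $k=2$, and larger $k$ is used in §8. Put
$$s=\sigma+2,\qquad l=4(k+1)^2s,\qquad \delta_+=\delta^{1+1/(2k)} .$$
Let $U(\delta)$ be the set of actions $A$ with
$$|\bar A-\rho|\le\delta,\qquad \|A^\circ\|_0\le\delta^k,\qquad \|A^\circ\|_l\le\delta^{-1},$$
equipped with the $C^0$ metric. For $A\in U(\delta)$ define
$$t=\delta^{-1/(4ks)},\qquad v=G_1A_1+G_2A_2,\qquad u=S_tv,\qquad A^+=\varphi_u^*A .$$

**Lemma 2.** *For all small $\delta$, the map $A\mapsto A^+$ is continuous on $U(\delta)$ for the $C^0$ norm, and:*

- *(a) $\|A^+-\bar A\|_0\le\frac12\delta_+^k$;*
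- *(b) $\|A^+-\bar A\|_r\le C\delta^{-1/(4k)}\|A^\circ\|_r$ for every $r\ge s$;*
- *(c) $\|u\|_r\le C\|A^\circ\|_{r+\sigma}$ for every $r\ge0$.*

*Proof.* Write $A=\rho+f$ and $f=c+g$, where $c=\bar A-\rho$ and $g=A^\circ$. The $G_i$ kill constants, so $A$ may be replaced by $f$ or $g$ in the definition of $v$. Thus (c) follows from Lemma 1 and (3). By (2),
$$\|g\|_s\le C\delta^{k-(k+1)s/l}\le C\delta^{k-1/4},\qquad \|f\|_s\le C\delta,\qquad \|u\|_2\le C\|g\|_s\le1. \tag{6}$$

*Proof of (a).* The relation $[A_1,A_2]=0$ reads $L_1f_2-L_2f_1=-[f_1,f_2]$. With Lemma 1, it gives
$$L_1v=g_1-G_2[f_1,f_2],\qquad L_2v=g_2+G_1[f_1,f_2].$$
The bracket $[f_1,f_2]$ differs from $[g_1,f_2]+[c_1,g_2]$ by a constant. Hence
$$\|g_i-L_iv\|_0\le C\|f\|_s\|g\|_s\le C\delta^{k+3/4}.$$
By (3) and the choice of $l$ and $t$,
$$\|L_i(v-u)\|_0\le Ct^{1-(l-\sigma)}\|v\|_{l-\sigma}\le Ct^{s-l}\delta^{-1}\le C\delta^{k+1}.$$
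Taylor's formula for $\tau\mapsto(\varphi_u^\tau)^*A_i$ gives
$$A_i^+-\bar A_i=(g_i-L_iv)+L_i(v-u)+[u,f_i]+\int_0^1(1-\tau)(\varphi_u^\tau)^*[u,[u,A_i]]\,d\tau .$$
By (4) and (6), the last two terms have sup norm at most $C(\|u\|_1\|f\|_1+\|u\|_2^2)\le C\delta^{k+3/4}$. Since $\delta_+^k=\delta^{k+1/2}$, this proves (a) for small $\delta$.

*Proof of (b).* We have
$$A_i^+-\bar A_i=\varphi_u^*g_i+\int_0^1(\varphi_u^\tau)^*[u,\bar A_i]\,d\tau .$$
By (4), its $C^r$ norm is at most $C(\|g\|_r+\|u\|_{r+1})$. By (3) and Lemma 1,
$$\|u\|_{r+1}\le Ct^{\sigma+1}\|v\|_{r-\sigma}\le Ct^s\|g\|_r .$$
Since $t^s=\delta^{-1/(4k)}$, this proves (b).

*Continuity.* A convergent sequence in $U(\delta)$ is bounded in $C^l$, so by (2) it converges in $C^s$. Then the fields $u$ converge in $C^2$, the maps $\varphi_u$ in $C^1$, and the actions $A^+$ in $C^0$. ∎

## 5. The obstruction map

**Proposition 3.** *For all small $\delta$ there is a continuous map $\Phi=(\Phi_1,\Phi_2):U(\delta)\to\mathfrak n^2$ such that:*

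- *(i) $|\Phi(A)-\bar A|\le\delta^k$;*
- *(ii) $|[\Phi_1(A),\Phi_2(A)]|\le C|\Phi(A)-\rho|^k$;*
- *(iii) if $\Phi(A)=\rho$, then $h^*A=\rho$ for some $C^\infty$ diffeomorphism $h$.*

*Proof.* Put $\delta_0=\delta$ and $\delta_{n+1}=(\delta_n)_+$. For small $\delta$ we have $\delta_{n+1}\le\delta_n/2$.

We repeat the Newton step for as long as it is allowed. Precisely, we define closed sets $U(\delta)=U_0\supset U_1\supset\cdots$ and continuous maps $U_n\to U(\delta_n)$, $A\mapsto A^n$. Start with $A^0=A$. For $A\in U_n$, let $A^{n+1}=\varphi_{u_n}^*A^n$ be the result of Lemma 2 applied to $A^n$ and $\delta_n$. By (a) and (b),
$$\|(A^{n+1})^\circ\|_0\le\delta_{n+1}^k,\qquad \|(A^{n+1})^\circ\|_l\le C\delta_n^{-1-1/(4k)}\le\delta_{n+1}^{-1}. \tag{7}$$
So only the condition on the mean can fail, and we set
$$U_{n+1}=\{A\in U_n:\ |\overline{A^{n+1}}-\rho|\le\delta_{n+1}\}.$$

The function $e_n(A)=\overline{A^{n+1}}-\overline{A^n}$ is continuous on $U_n$, and $|e_n|\le\frac12\delta_{n+1}^k$ by (a). By Tietze's theorem, extend it continuously to $U_0$ with the same bound. Define
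$$\Phi(A)=\bar A+\sum_{n\ge0}e_n(A).$$
The series converges uniformly, so $\Phi$ is continuous, and (i) holds. For $A\in U_n$ the terms up to $e_n$ telescope, so
$$|\Phi(A)-\overline{A^{n+1}}|\le\delta_{n+1}^k . \tag{8}$$

*Case 1: $A\in U_n\setminus U_{n+1}$ for some $n$.* Put $B=A^{n+1}$. By (8),
$$|\Phi(A)-\rho|\ge\delta_{n+1}-\delta_{n+1}^k\ge\tfrac12\delta_{n+1},$$
so (iii) is vacuous. Taking the mean of $[B_1,B_2]=0$ gives $[\bar B_1,\bar B_2]=-\overline{[B_1^\circ,B_2^\circ]}$. By (7) and (2), its norm is at most $C\|B^\circ\|_0\|B^\circ\|_1\le C\delta_{n+1}^k$. Together with (8), this proves (ii).

*Case 2: $A\in U_n$ for all $n$.* Then $A^n\to\rho$ uniformly. By (8), $\Phi(A)=\rho$, so (ii) holds. It remains to construct $h$. In the rest of this proof, implied constants may depend on $A$.

For each $r\ge s$, (b) gives
$$\delta_{n+1}\|(A^{n+1})^\circ\|_r\le C\delta_n^{1/(4k)}\cdot\delta_n\|(A^n)^\circ\|_r .$$
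The factor $C\delta_n^{1/(4k)}$ tends to $0$, so $\|(A^n)^\circ\|_r=O(\delta_n^{-1})$ for every $r$. Interpolating between this bound at order $2r$ and $\|(A^n)^\circ\|_0\le\delta_n^2$ gives $\|(A^n)^\circ\|_r=O(\delta_n^{1/2})$. By (c), $\|u_n\|_r=O(\delta_n^{1/2})$ for every $r$. This decays faster than any exponential in $n$.

Choose a smooth function $\phi$ with compact support in $(\frac12,1)$ and integral $1$. The time-dependent vector field
$$\sum_{n\ge0}2^n\phi(2^n\tau)\,u_n$$
is then $C^\infty$ on $[0,1]\times M$. Its flow from time $2^{-n}$ to time $1$ is $h_n=\varphi_{u_0}\circ\cdots\circ\varphi_{u_{n-1}}$. Hence $h_n$ converges in $C^\infty$ to the flow $h$ from time $0$ to time $1$, which is a diffeomorphism. Since $h_n^*A=A^n\to\rho$, we get $h^*A=\rho$. ∎

## 6. Proof of Theorem A

Take $k=2$. Let $\delta$ be small, depending on $\eta$, and put $\varepsilon=\delta^3$. Let $(A_{a,b})$ be a perturbed family as in the definition.

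We add coordinate changes and translations as parameters. For $y=(a,b,T,w)$ with $w\in\mathfrak n$, put
$$R(y)=\varphi_w^*(\rho_{a,b}T),\qquad \tilde R(y)=\varphi_w^*(A_{a,b}T).$$
On constant fields, $\varphi_w^*=I+\operatorname{ad}w$. So $R$ is a polynomial map into $\mathfrak n^2$, and it sends $y_0=(\alpha,\beta,I,0)$ to $\rho$. The image of its derivative at $y_0$ is
$$\big(Y(\mathbb R^q)+\mathbb RX_2+[X_1,\mathfrak n]\big)\times\big(\mathbb RX_1+\mathfrak z\big).$$
By (H1) and (H2), this equals
$$E=\{(c_1,c_2)\in\mathfrak n^2:\ [X_1,c_2]=0\}.$$
Choose a linear right inverse $J$ of the derivative, defined on $E$.

For $x\in E$ with $|x|\le\delta/2$, put $A(x)=\tilde R(y_0+Jx)$. It depends continuously on $x$. By Taylor's formula and (4),
$$R(y_0+Jx)=\rho+x+O(\delta^2),\qquad \|A(x)-R(y_0+Jx)\|_l\le C\delta^3 .$$
Hence $A(x)\in U(\delta)$, and (i) gives
$$F(x):=\Phi(A(x))-\rho=x+O(\delta^2).$$

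Let $\pi$ be the orthogonal projection onto $E$. The continuous map $x\mapsto x-\pi F(x)$ sends the ball $\{x\in E:|x|\le\delta/2\}$ into itself. By Brouwer's theorem it has a fixed point $x$. Then $c=F(x)$ lies in $E^\perp$, and $|c|\le\delta$.

The linear map $c\mapsto[X_1,c_2]$ is injective on $E^\perp$. Since $X_2$ is central, (ii) gives
$$|c|\le C|[X_1,c_2]|=C\big|[X_1+c_1,X_2+c_2]-[c_1,c_2]\big|\le C|c|^2 .$$
For small $\delta$ this forces $c=0$. By (iii), $A(x)$ is smoothly conjugate to $\rho$.

Write $y_0+Jx=(a,b,T,w)$. Then $A_{a,b}$ is smoothly conjugate to $\rho T^{-1}$. Both $|(a,b)-(\alpha,\beta)|$ and $|T^{-1}-I|$ are $O(\delta)$, hence at most $\eta$. ∎

## 7. Counterexamples: proof of Theorem B

The following lemma is an easy smooth case of Parry's rigidity of nilflows [Pa]. Let $\mathcal D$ be the set of automorphisms of $\mathfrak n$ that preserve $\log\Gamma$. It is countable, because $\log\Gamma$ is countable and contains a basis.

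**Lemma 4.** *If a homogeneous action $B$ is smoothly conjugate to $\rho T$, then $B=D(\rho T)$, where $D=D_0(I+\operatorname{ad}w)$ for some $D_0\in\mathcal D$ and $w\in\mathfrak n$.*

*Proof.* Replacing $B$ by $BT^{-1}$, we may assume $T=I$ and $h_*X_i=B_i$. Let $D(x)\in GL(\mathfrak n)$ be the differential of $h$ at $x$ in the constant frame. Differentiating $h\circ\varphi_{X_i}^\tau=\varphi_{B_i}^\tau\circ h$ gives
$$D(\varphi_{X_i}^\tau x)=(I-\tau\operatorname{ad}B_i)\,D(x)\,(I+\tau\operatorname{ad}X_i).$$
This is a bounded polynomial in $\tau$, hence constant. So $X_1$ and $X_2$ annihilate the entries of $D$. By the expansion (5) for scalar functions, $D$ is constant.

Thus $h_*$ restricts to an automorphism $D$ of $\mathfrak n$. Write $D$ also for the corresponding automorphism of $N$. Then $h(\Gamma x)=\Gamma gD(x)$ for some $g\in N$. Since $h$ is well defined and injective, $gD(\Gamma)g^{-1}=\Gamma$. So $D$ differs from an element of $\mathcal D$ by an inner automorphism. ∎

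In particular, $B_1$ and $B_2$ span a plane that contains the nonzero vector $DX_2\in\mathfrak z$ and the vector $DX_1\notin\mathfrak z$.

**An explicit counterexample.** Take the five-dimensional Heisenberg algebra, with $[Y_1,Y_2]=[Y_3,Y_4]=Z_1$. Put
$$W(a)=a_3Y_1-a_4Y_2-a_1Y_3+a_2Y_4 .$$
Then $[Y(a),W(a)]=(-a_1a_4-a_2a_3+a_3a_2+a_4a_1)Z_1=0$. So, for $\varepsilon\neq0$,
$$A_{a,b}=\big(Y(a),\ Z(b)+\varepsilon W(a)\big) \tag{9}$$
is a family of actions. On bounded parameter sets it tends to $(\rho_{a,b})$ with all derivatives as $\varepsilon\to0$.

For $a\ne0$, the vectors $Y(a)$ and $W(a)$ are nonzero and orthogonal, so the span of (9) meets $\mathfrak z$ only in $0$. For $a=0$ the first generator vanishes. By Lemma 4, no member of the family is conjugate to any $\rho T$.

**The case where $\alpha$ is regular and (H1) fails.** Near $\alpha$, the spaces $Y(\mathbb R^q)\cap\ker\operatorname{ad}Y(a)$ form a smooth vector bundle of rank at least two. Choose a smooth local section $W(a)$ that is linearly independent of $Y(a)$. Then (9) is again a counterexample.

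**The case where (H2) fails.** Put $\mathfrak z'=[X_1,\mathfrak n]+\mathbb RX_2\subsetneq\mathfrak z$. For $\zeta\in\mathfrak z$, consider the actions
$$A_{a,b}=(Y(a)+a_1\zeta,\ Z(b)).$$
Suppose one of them is conjugate to some $\rho T$. By Lemma 4,
$$Y(a)+a_1\zeta\in T_{11}D_0X_1+D_0\mathfrak z'\qquad\text{for some }D_0\in\mathcal D .$$
Here $T_{11}\ne0$, since otherwise both generators would lie in $\mathfrak z$.

Write $D_0X_1=Y(a')+\zeta'$ with $\zeta'\in\mathfrak z$. The map $D_0$ induces an invertible rational matrix on $\mathfrak n/\mathfrak z$, and the coordinates of $\alpha$ are rationally independent. So $a_1'\ne0$. Comparing components gives $a=T_{11}a'$ and
$$a_1'\zeta\in\zeta'+D_0\mathfrak z' .$$
For each $D_0$, this confines $\zeta$ to a proper affine subspace of $\mathfrak z$. As $\mathcal D$ is countable, there are arbitrarily small $\zeta$ outside all these subspaces. Each such $\zeta$ gives a counterexample. ∎

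## 8. All homogeneous actions: proof of Theorem C

Since $V$ may be singular at $\rho$, we replace Brouwer's theorem by Sullivan's theorem on links. No further analysis is needed.

Put $P(x)=[X_1+x_1,X_2+x_2]$ for $x\in\mathfrak n^2$, and let $V_0=P^{-1}(0)=V-\rho$. The origin is a non-isolated point of this algebraic set. We use three classical facts.

- **Local conic structure** [BCR, §§9.2–9.3]. There are a closed ball $\mathbb B$ about $0$ and a semialgebraic homeomorphism $\psi$ of $\mathbb B$ with $|\psi(x)|=|x|$ and $\psi(V_0\cap\mathbb B)=K\cap\mathbb B$. Here $K$ is the cone over a compact semialgebraic subset $\Sigma$ of the unit sphere, called the link. The link is triangulable, so it is a retract of a neighbourhood in $\mathfrak n^2$.
- **Sullivan's theorem** [S]. The link of a point in a real algebraic set has even Euler characteristic. In particular, $\Sigma$ is not contractible.
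- **Łojasiewicz's inequality** [BCR, §2.6]. Let $f,g$ be continuous semialgebraic functions on a compact semialgebraic set, with $g=0$ wherever $f=0$. Then $|g|^\mu\le C|f|$ for some integer $\mu\ge1$.

By the last fact, there is an integer $\mu\ge1$ such that, on $\mathbb B$,
$$\operatorname{dist}(\psi(x),K)^\mu\le C|P(x)|,\qquad |\psi(x)-\psi(x')|^\mu\le C|x-x'| . \tag{10}$$
Take $k=2\mu$, let $\delta\le\eta$ be small, and put $\varepsilon=\delta^k/2$.

For $x\in V_0$ with $|x|\le\delta/2$, the perturbed action $A_{\rho+x}$ lies in $U(\delta)$. Put $F(x)=\Phi(A_{\rho+x})-\rho$. By (i) and (ii), $|F(x)-x|\le2\delta^k$ and $|P(F(x))|\le C|F(x)|^k$. So (10) gives
$$|\psi(F(x))-\psi(x)|\le C\delta^2,\qquad \operatorname{dist}(\psi(F(x)),K)\le C|F(x)|^2 . \tag{11}$$

Suppose that $F$ has no zero. Then $\nu(x)=\psi(F(x))/|F(x)|$ is a unit vector depending continuously on $x$. By (11) it lies within $O(\delta)$ of $K$, hence within $O(\delta)$ of $\Sigma$. Consider the homotopy
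$$H_\tau(y)=\nu\big(\psi^{-1}(\tau y)\big),\qquad y\in\Sigma,\quad 0\le\tau\le\delta/2 .$$
The map $H_0$ is constant, and $H_{\delta/2}(y)=y+O(\delta)$ by (11).

Follow this homotopy by the straight segment from $H_{\delta/2}(y)$ to $y$. The result joins a constant map to the inclusion of $\Sigma$, inside an $O(\delta)$-neighbourhood of $\Sigma$. For small $\delta$, composing with the retraction onto $\Sigma$ shows that $\Sigma$ is contractible, a contradiction.

So $F(x)=0$ for some $x$. By (iii), $A_{\rho+x}$ is smoothly conjugate to $\rho$. ∎
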